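\documentclass[12pt,reqno]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Eq}{\mathsf E}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\bp}{\mathbf p}
\newcommand{\br}{\mathbf r}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Quot}{Quot}

\title[Quot zeta functions are not topological]{High-rank Quot zeta functions of plane curves are not topological invariants}
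\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every $n\ge2$, the rank-$n$ Quot zeta function of a plane curve singularity is not determined by its topological type. For example, the branches $x^{40}=y^{39}$ and $x^{40}=y^{39}+x^{19}y^{25}$ have the same knot and the same rank-one zeta function, but their rank-two Quot schemes of length $1478$ have different virtual Poincar\'e polynomials. Hence the master polynomial proposed by Chern and Huang cannot be a knot invariant, and the conjectural formula of Huang, Jiang and Oblomkov for these zeta functions fails for a branch with one Puiseux pair. We compute the discrepancy to first order at $q=1$, modulo a prime, by reducing it to thirty exceptional strata of nested lattices. We also prove the cyclic sieving phenomenon observed by Huang and Jiang, as a congruence valid for every curve germ.
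\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the enumerative geometry of plane curve singularities is guided by one expectation: moduli spaces of sheaves vary with the analytic type of the singularity, but their numerical invariants should depend only on its link. For Hilbert schemes of points, this is a theorem of Maulik \cite{Mau16} at the level of Euler characteristics. At the level of weight polynomials, it underlies the conjectures of Oblomkov--Rasmussen--Shende \cite{ORS18} and Kivinen--Trinh \cite{KT25}.

The high-rank theory was initiated by Huang and Jiang \cite{HJ23}. Together with the work of Chern \cite{Che24} and Chern--Huang \cite{CH25}, their results determine the Quot zeta functions of all quadratic orders in terms of sums of Rogers--Ramanujan type. Chern and Huang unified these formulas in a trivariate \emph{master polynomial}, and suggested that such a polynomial might exist for other planar germs. For $x^b=y^a$ with $a,b$ coprime, Huang, Jiang and Oblomkov \cite{HJO26} then computed the Quot zeta functions of the normalization in every rank, and Huang, Lau and Ono \cite{HLO26} proved the resulting Rogers--Ramanujan type identities. For the free module, however, the method of \cite{HJO26} yields only a special value. The purpose of this paper is to show that for the free module, the guiding expectation is false.

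Let $\kk$ be $\F_q$ or $\C$. For a constructible set $Y$ over $\kk$, write $|Y|$ for its number of points in the first case, and for its virtual Poincar\'e polynomial
$\sum_{i,j}(-1)^i\dim \mathrm{Gr}^W_jH^i_c(Y)\,q^{j/2}$
in the second. The \emph{Quot zeta function} of a finitely generated module $M$ over a curve germ $R$ is
\[
\zeta_M(t):=\sum_{d\ge0}|\Quot_d(M)|\,t^d,
\]
where $\Quot_d(M)$ parametrizes the $R$-submodules of codimension $d$. Our concern is the \emph{rank-$n$ Quot zeta function} $\zeta_{R^n}(t)$. Its rescaling $\zeta_{R^n}(q^{-n}t)$ is the \emph{finitized Coh zeta function} of \cite{CH25}.

For branches with one Puiseux pair, the rank-one case is well understood.

\begin{theorem}[cf.~\cite{Pio07} and {\cite[Section~3]{ORS18}}]\label{thm:rank-one}
Let $a,b\ge2$ be coprime, and give $x,y$ the weights $a,b$. The series $\zeta_R(t)$ is the same for all rings $R=\kk[[x,y]]/(x^b-y^a+\text{terms of higher weight})$.
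\end{theorem}

For an arbitrary plane branch over $\C$, Huang, Jiang and Oblomkov \cite[Conjecture~1.12]{HJO26} identify the master polynomial with the bottom row of the $S^n$-colored HOMFLY homology of its knot. In particular, they predict that $\zeta_{R^n}(t)$ is a knot invariant, so that Theorem~\ref{thm:rank-one} should hold in every rank.

Our examples are as follows. Fix positive integers $A,B$, and put
\begin{equation}\label{eq:setup}
a:=3A,\qquad b:=2B,\qquad \ell:=AB-a-b.
\end{equation}
\emph{We assume throughout that $B\ge14$ and that $\ell$ is a prime greater than $2(a+b)$.} This forces $A\ge7$ and $\gcd(a,b)=1$. Let
\[
R_\lambda:=\kk[[x,y]]/(x^b-y^a-\lambda x^{B-1}y^{2A-1}),\qquad 2\delta:=(a-1)(b-1).
\]
The last monomial has weight $ab+\ell$. Thus over $\C$, the link of every $R_\lambda$ is the $(a,b)$ torus knot.

\begin{theorem}\label{thm:main}
Let $\kk=\C$, or $\kk=\F_q$ with $q\equiv1\pmod{2\ell}$. For every $n\ge2$, the series $\zeta_{R_0^n}(t)-\zeta_{R_1^n}(t)$ is divisible by $q-1$, and
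\begin{equation}\label{eq:main}
\frac{\zeta_{R_0^n}(t)-\zeta_{R_1^n}(t)}{q-1}\equiv n(n-1)\,t^{2\delta-4}(1+t+t^2)(1+t^4)\,\zeta_{R_0}(t)^{n-2}\pmod\ell.
\end{equation}
When $\kk=\C$, both sides are to be evaluated at $q^{1/2}=1$.
\end{theorem}

The example in the abstract is $(A,B)=(13,20)$, with $\ell=181$ and $2\delta-4=1478$. For $A=13$ we have $\ell=11B-39$, which takes arbitrarily large prime values by Dirichlet's theorem. Choosing $\ell>n$ gives the following.

\begin{corollary}
For every $n\ge2$, neither the rank-$n$ Quot zeta function nor the finitized rank-$n$ Coh zeta function of a plane branch is determined by its knot. In particular, the knot-theoretic formula in \cite[Conjecture~1.12]{HJO26} fails in every rank $n\ge2$.
\end{corollary}

Su \cite{Su26} recently disproved the rank-one conjecture of \cite{ORS18}, by finding odd classes in the Khovanov--Rozansky homology of a branch with two Puiseux pairs. The failure found here is of another kind. It takes place entirely on the geometric side, so no change of knot homology theory can repair it.

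The left side of \eqref{eq:main} will be expressed through the sets $\cN_R(\Delta_1,\Delta_2)$ of nested fractional ideals $M_1\subseteq M_2$ whose sets of valuations are $\Delta_1$ and $\Delta_2$. The key result is that almost none of them detect $\lambda$.

\begin{theorem}\label{thm:thirty-intro}
Let $\kk$ be as in Theorem~\ref{thm:main}. Up to simultaneous translation, there are exactly thirty pairs $(\Delta_1,\Delta_2)$ for which $|\cN_{R_0}(\Delta_1,\Delta_2)|\not\equiv|\cN_{R_1}(\Delta_1,\Delta_2)|\pmod\ell$.
\end{theorem}

Theorem~\ref{thm:main} concerns a derivative at $q=1$. The \emph{values} at roots of unity, by contrast, are controlled by rank one. This ``cyclic sieving'' was observed in \cite{HJ23} and verified for quadratic orders in \cite[Section~6]{CH25}; see also \cite[Conjecture~1.10]{HJO26}. Let $\Phi_r$ be the $r$-th cyclotomic polynomial.

\begin{theorem}\label{thm:sieving}
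Let $R$ be any curve germ over any finite field $\F_q$, and let $M$ be a finitely generated $R$-module. For $r\mid n$, regard $M_r:=M\otimes\F_{q^r}$ as a module over the $\F_{q^r}$-algebra $R\otimes\F_{q^r}$. Then
\[
\zeta_{M^n}(t)\equiv\zeta_{M_r}(t^r)^{n/r}\pmod{\Phi_r(q)}.
\]
\end{theorem}

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} fixes notation and reviews rank one. In Section~\ref{sec:computation}, we reduce Theorem~\ref{thm:main} to an explicit form of Theorem~\ref{thm:thirty-intro}, which is then proved in Section~\ref{sec:lambda}. Section~\ref{sec:closing} contains the proof of Theorem~\ref{thm:sieving} and a discussion of what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Counting conventions}
For $\kk$ as in Theorem~\ref{thm:main}, let $\chi(Y)\in\Z/\ell$ be the residue of $|Y|$, with $q^{1/2}=1$ if $\kk=\C$. We use the following standard facts.
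\begin{itemize}[leftmargin=*]
\item If all fibers of a constructible map $Y\to Y'$ have the same $\chi$, say $c$, then $\chi(Y)=c\chi(Y')$. If they are $d$-dimensional solution spaces of linear systems, then $|Y|=q^d|Y'|$.
\item If the group $\mu_\ell$ of $\ell$-th roots of unity acts on $Y$, then $\chi(Y)=\chi(Y^{\mu_\ell})$.
\item If $(\kk^\times)^d$ acts freely on $Y$, then $(q-1)^d$ divides $|Y|$.
\end{itemize}
Every condition imposed below on a power series involves finitely many of its coefficients. Spaces of power series are always truncated at a sufficiently high order.

\subsection{Lattices and operators}
Let $R$ be as in Theorem~\ref{thm:rank-one}, with fraction field $K$ and valuation $v$. Its semigroup is $\Gamma=\langle a,b\rangle$, with largest gap $\varphi:=ab-a-b=2\delta-1$. A \emph{lattice} is a nonzero fractional ideal $M\subset K$. Its value set $\Delta=v(M)$ is a \emph{$\Gamma$-module}: a nonempty subset of $\Z$, bounded below, with $\Delta+\Gamma\subseteq\Delta$. Put $[\Gamma:\Delta]:=\#(\Gamma\setminus\Delta)-\#(\Delta\setminus\Gamma)$.

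Since $R$ is Gorenstein, $M\mapsto M^\vee:=(R:M)$ is a duality that preserves lengths of quotients. Moreover,
\begin{equation}\label{eq:dual}
v(M^\vee)=\{j:\Delta+j\subseteq\Gamma\}=\{j:\varphi-j\notin\Delta\},
\end{equation}
because each set is contained in the next, and the outer two have the same index.

Let $V=\kk((z))$, with $y$ acting as $z^b$. A $\kk((y))$-linear operator $T$ on $V$ is \emph{monic of degree $d$} if
\[
Tz^e=z^{e+d}\Big(1+\sum_{j\ge1}T[j,e]z^j\Big)\qquad(e\in\Z).
\]
Here $T[j,e]$ depends only on $e$ modulo $b$. Let $X$ be monic of degree $a$. Expanding $X^b\cdot1$ in terms of the $X^iy^j\cdot1$ with $0\le i<b$, we find that the characteristic polynomial of $X$ is
\begin{equation}\label{eq:charpoly}
f_X=x^b-y^a-\sum_{j\ge1}c_jm_j,\qquad c_j=\sum_{e\bmod b}X[j,e]+\cdots.
\end{equation}
Here $m_j$ is the monomial of weight $ab+j$ and $x$-degree less than $b$, and the dots stand for a polynomial in the $X[j',e]$ with $j'<j$. Thus the operators with a given characteristic polynomial of this shape form a nonempty affine space. Each of them identifies $V$ with the fraction field of $\kk[[x,y]]/(f_X)$, as a module with a valuation.

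Let $L_\Delta\subset V$ be the closed span of the $z^e$ with $e\in\Delta$. Every $\kk[[y]]$-lattice with value set $\Delta$ is $GL_\Delta$ for some monic $G$ of degree $0$. The possible $G$ form an affine space whose dimension depends only on $\Delta$.

\subsection{Rank one}
Let $\cC_\Delta$ be the set of lattices with value set $\Delta$, and let $\cH_\Delta\subseteq\cC_\Delta$ consist of the ideals of $R$. The next lemma implies Theorem~\ref{thm:rank-one}. We recall the argument, which goes back to \cite{LS91,Pio07}, in order to cover finite fields.

\begin{lemma}\label{lem:cells}
For $\Delta\subseteq\Gamma$, the count $|\cH_\Delta|$ is a power of $q$ that depends only on $\Delta$.
\end{lemma}
\begin{proof}
The $\kk[[y]]$-lattice $GL_\Delta$ lies in $\cC_\Delta$ if and only if $X':=G^{-1}XG$ preserves $L_\Delta$. This means that $X'[j,e]=0$ whenever $e$ is the least element of $\Delta$ in its class modulo $b$ and $e+a+j\notin\Delta$. The largest of these least elements imposes no condition. Now $X'[j,e]=G[j,e]-G[j,e+a]+\cdots$, where the omitted terms involve only $X$ and lower coefficients of $G$. Any $b-1$ of these $b$ linear forms are independent. Hence the admissible $G$ form an affine space whose dimension depends only on $\Delta$, and $|\cC_\Delta|$ is a power of $q$ with the same property.

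Let $U$ be the group of $u\in K$ with $v(u-1)>0$. The set $\{(M,u)\in\cC_\Delta\times U:uM\subseteq R\}$ is isomorphic to $\cH_\Delta\times U$. By \eqref{eq:dual}, its fibers over $\cC_\Delta$ are nonempty affine spaces whose dimension depends only on $\Delta$.
\end{proof}

\section{Computation of the first-order term}\label{sec:computation}

In this section and the next, $\kk$ is as in Theorem~\ref{thm:main}.

\subsection{Reduction to pairs of ideals}
Let $\iota_m(t)$ be the part of $\zeta_{R^m}(t)$ counting the submodules that do not split along any nontrivial partition of the $m$ coordinates. The torus $(\kk^\times)^m/\kk^\times$ acts freely on them, so $(q-1)^{m-1}$ divides $\iota_m$. Every submodule of $R^n$ has a unique finest splitting. Therefore
\begin{equation}\label{eq:rank-n}
\zeta_{R^n}\equiv\zeta_R^n+\binom n2\iota_2\,\zeta_R^{n-2}\pmod{(q-1)^2}.
\end{equation}
The submodules of $R^2$ that meet the first summand in $I$ and project onto $J$ in the second are parametrized by $\Hom_R(J,R/I)$. The split one corresponds to zero.

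\begin{lemma}\label{lem:hom}
For nonzero ideals $I,J$, we have $\dim\Hom_R(J,R/I)=\dim(J:I)/J$.
\end{lemma}
\begin{proof}
Over $S=\kk[[x,y]]$, the module $J$ is the cokernel of an injective square matrix $\psi$, say of size $m$. The cokernel of its transpose is $\Ext^1_S(J,S)\simeq J^\vee$. On the finite-dimensional space $(R/I)^m$, the transpose has kernel $\Hom_R(J,R/I)$ and cokernel $J^\vee/IJ^\vee$. Finally, $(IJ^\vee)^\vee=(J:I)$.
\end{proof}

\subsection{Nested lattices}
For a pair $\Pi=(\Delta_1,\Delta_2)$ of $\Gamma$-modules, define
\[
E(\Pi):=\chi(\cN_{R_0}(\Pi))-\chi(\cN_{R_1}(\Pi)),\qquad W(\Pi):=W(\Delta_1)W(\Delta_2),
\]
where
\[
W(\Delta):=\sum_{j:\,\Delta+j\subseteq\Gamma}t^{[\Gamma:\Delta+j]}=t^{[\Gamma:\Delta]}\sum_{e\notin\Delta}t^{\varphi-e}.
\]

\begin{proposition}\label{prop:first-order}
The left side of \eqref{eq:main} is congruent modulo $\ell$ to
\[
\binom n2\zeta_{R_0}(t)^{n-2}\sum_\Pi E(\Pi)W(\Pi),
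\]
where $\Pi$ runs over pairs up to simultaneous translation.
\end{proposition}
\begin{proof}
For $\Delta,\Delta'\subseteq\Gamma$ and $j\in\Z$, let $Y_j\subseteq\cC_\Delta\times\cC_{\Delta'}$ consist of the pairs $(M,M')$ with $j\in v(M':M)$. Let $Y_j'$ be its intersection with $\cH_\Delta\times\cH_{\Delta'}$. By Lemma~\ref{lem:hom},
\[
\frac{\iota_2}{q-1}\equiv\sum_{\Delta,\Delta'\subseteq\Gamma}t^{[\Gamma:\Delta]+[\Gamma:\Delta']}\sum_{j\notin\Delta'}\chi(Y_j')\pmod\ell.
\]
Since $Y_j$ is stable under $U\times U$, the last paragraph of the proof of Lemma~\ref{lem:cells} gives $\chi(Y_j')=\chi(Y_j)$. Fix $g\in K$ of valuation $j$. The set of $(M,M',u)\in\cC_\Delta\times\cC_{\Delta'}\times U$ with $ugM\subseteq M'$ is isomorphic to $\cN_R(\Delta+j,\Delta')\times U$, and it maps onto $Y_j$ with affine fibers. Hence
\[
\chi(Y_j')=\chi(\cN_R(\Delta+j,\Delta')).
\]
For $j\in\Delta'$ we have $Y_j'=\cH_\Delta\times\cH_{\Delta'}$, so $\chi(Y'_j)=1$ for both rings. In the difference between $R_0$ and $R_1$, we may therefore sum over all $j\in\Z$. The result follows from \eqref{eq:rank-n} and Theorem~\ref{thm:rank-one}.
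\end{proof}

\subsection{The thirty pairs}
Abbreviate the integer $ai+bj$ to $(i\,|\,j)$. Thus $\ell=(B-1\,|\,{-A-1})$, $AB=(B\,|\,{-A})$ and $0=(2B\,|\,{-3A})$. Let
\[
\Pi^\circ:=\big(\Gamma\cup(\Gamma+AB),\ \Gamma\cup(\Gamma-AB)\big).
\]
We use four moves, each of which deletes an element from $\Delta_1$ and adds an element to $\Delta_2$:
\[
\begin{array}{c|cccc}
&\sU&\sU'&\sV&\sV'\\\hline
\text{delete}&(0\,|\,0)&(B\,|\,{-A})&(0\,|\,1)&(1\,|\,0)\\
\text{add}&(-1\,|\,A-1)&(B-1\,|\,{-1})&(B-2\,|\,{-1})&(B-1\,|\,{-2})
\end{array}
\]
Put $\Pi_0:=\sU\sU'\Pi^\circ$. Starting from $\Pi_0$, obtain $\Pi_1,\Pi_2,\Pi_3$ by successively deleting
\[
(-1\,|\,A-1),\qquad(0\,|\,0),\qquad(-B\,|\,A)
\]
from $\Delta_2$. Starting again from $\Pi_0$, obtain $\Pi_{-1},\Pi_{-2},\Pi_{-3}$ by successively adding
\[
(B\,|\,{-A}),\qquad(B-1\,|\,{-1}),\qquad(2B-1\,|\,{-A-1})
\]
to $\Delta_1$. The explicit form of Theorem~\ref{thm:thirty-intro} is the following.

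\begin{theorem}\label{thm:thirty}
As formal sums of pairs up to translation, with coefficients in $\Z/\ell$,
\[
\sum_\Pi E(\Pi)\,\Pi=(1-\sU)(1-\sU')\Pi^\circ-(1-\sV)(1-\sV')\sum_{j=-3}^3\Pi_j.
\]
\end{theorem}

The right side has thirty-two terms, among which the two occurrences of $\Pi_0$ cancel.

\subsection{Proof of Theorem~\ref{thm:main}}
We assume Theorem~\ref{thm:thirty}. Put $d(\Pi):=[\Gamma:\Delta_1]+[\Gamma:\Delta_2]$, so that $d(\Pi^\circ)=-3AB$ and $d(\Pi_j)=j-3AB$. Suppose a move $\mathsf M$ deletes $e_1$ and adds $e_2$, while $\mathsf M'$ deletes $e_1'$ and adds $e_2'$. Moves preserve $d$, and only the cross terms survive in
\[
W\big((1-\mathsf M)(1-\mathsf M')\Pi\big)=-t^{d(\Pi)+2\varphi}\big(t^{-e_1-e_2'}+t^{-e_1'-e_2}\big).
\]
For both $(\sU,\sU')$ and $(\sV,\sV')$, we have $e_1+e_2'=e_1'+e_2=(B-1\,|\,{-1})=\varphi-3AB$. Consequently,
\[
\sum_\Pi E(\Pi)W(\Pi)=-2t^\varphi+2\sum_{j=-3}^3t^{\varphi+j}=2t^{2\delta-4}(1+t+t^2)(1+t^4).
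\]
Now apply Proposition~\ref{prop:first-order}. \qed

\section{The telltale ``$\lambda$''}\label{sec:lambda}

It remains to prove Theorem~\ref{thm:thirty}. Fix $\Pi=(\Delta_1,\Delta_2)$. We may assume $\Delta_1\subseteq\Delta_2$, since otherwise $\cN_R(\Pi)$ is empty. Encode the pair by the \emph{height functions}
\[
h_i(\xi):=\min\{j:(\xi\,|\,j)\in\Delta_i\}\qquad(\xi\in\Z).
\]
They are weakly decreasing, and satisfy $h_1\ge h_2$ and $h_i(\xi+2B)=h_i(\xi)-3A$. Translating $\Pi$ shifts both graphs horizontally or vertically. We call $\xi\in\Z/b$ a \emph{column}, and $h_i(\xi)-h_i(\xi')$ the \emph{drop} of $h_i$ on $[\xi,\xi']$.

\subsection{Reformulation}
Let $\mu_\ell$ act on $V$ by scaling $z$. A monic operator of degree $d$ that commutes with this action will be called \emph{graded}. We write it as
\[
Tz^e=\sum_{k\ge0}T_k(\xi)z^{e+d+k\ell}\qquad(e\equiv a\xi\bmod b),
\]
with $T_0=1$, and call $k$ the \emph{order} of the coefficient $T_k(\xi)$. Put $L_i:=L_{\Delta_i}$. Let $\cY$ be the set of triples $(P,Q,G)$ of graded operators of degrees $a,a,0$ such that
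\[
PL_1\subseteq L_1,\qquad QL_2\subseteq L_2,\qquad GL_1\subseteq L_2,\qquad GP=QG.
\]
On $\cY$, write $f_P=f_Q=x^b-y^a-\sum_k\lambda_km_{k\ell}$. Note that $m_\ell=x^{B-1}y^{2A-1}$. By \eqref{eq:charpoly}, $\lambda_k$ is $\sum_\xi Q_k(\xi)$ plus a polynomial in coefficients of lower order, and $\lambda_1=\sum_\xi Q_1(\xi)$. Let $\cY_f$ be the locus where $f_Q=f$.

\begin{lemma}\label{lem:triples}
For $f=x^b-y^a-\sum_k\lambda_km_{k\ell}$ and $R=\kk[[x,y]]/(f)$, we have $\chi(\cN_R(\Pi))=\chi(\cY_f)$.
\end{lemma}
\begin{proof}
We may restrict to $\mu_\ell$-stable lattices. These have bases of eigenvectors, so they are of the form $G^{(i)}L_i$ with $G^{(i)}$ graded of degree $0$. Consider all graded $(X,G^{(1)},G^{(2)})$ such that $f_X=f$ and the $G^{(i)}L_i$ are nested and $X$-stable. The choices of $X$, and of the $G^{(i)}$ for given lattices, form affine spaces. So this set has the same $\chi$ as $\cN_R(\Pi)$. Let $P$ and $Q$ be the conjugates $(G^{(i)})^{-1}XG^{(i)}$ for $i=1,2$, and let $G=(G^{(2)})^{-1}G^{(1)}$. This identifies the set with the product of $\cY_f$ and the affine space of all $G^{(2)}$.
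\end{proof}

The three inclusions in the definition of $\cY$ say that certain coefficients vanish. We call these \emph{forbidden}, and the others \emph{allowed}. Explicitly,
\begin{align*}
P_k(\xi)\text{ is allowed}&\iff h_1(\xi)-k(A+1)\ge h_1(\xi+1+k(B-1)),\\
G_k(\xi)\text{ is allowed}&\iff h_1(\xi)-k(A+1)\ge h_2(\xi+k(B-1)).
\end{align*}
The rule for $Q_k$ is that for $P_k$, with $h_2$ in place of $h_1$. In low orders, the conditions for being allowed are
\begin{equation}\label{eq:allowed}
\begin{array}{c|l|l}
k&P_k(\xi)&G_k(\xi)\\\hline
1&h_1(\xi)-h_1(\xi+B)>A&h_1(\xi)-h_2(\xi+B-1)>A\\
2&h_1(\xi-1)-h_1(\xi)\le A-2&h_2(\xi-2)-h_1(\xi)\le A-2\\
3&h_1(\xi)-h_1(\xi+B-2)\ge3&h_1(\xi)-h_2(\xi+B-3)\ge3
\end{array}
\end{equation}
The following hold for $P$, and likewise for $Q$.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item For each $k$, some $P_k(\xi)$ is allowed, as in the proof of Lemma~\ref{lem:cells}.
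\item At least one of $P_1(\xi)$ and $P_1(\xi+B)$ is allowed.
\item At most three of the $P_2(\xi)$ are forbidden.
\end{enumerate}
The last two follow because the drop over a period is $3A$.

The relation $GP=QG$ amounts to the equations
\[
\Eq_k(\xi):\quad\sum_{i+j=k}P_i(\xi)\,G_j(\xi+1+i(B-1))=\sum_{i+j=k}G_i(\xi)\,Q_j(\xi+i(B-1)).
\]
Once the lower orders are fixed, $\Eq_k(\xi)$ prescribes the value of
\begin{equation}\label{eq:linear}
P_k(\xi)+G_k(\xi+1)-G_k(\xi)-Q_k(\xi).
\end{equation}

\subsection{Three tools}
Call $\xi$ a \emph{$k$-contact} if $G_k(\xi)$ is forbidden. The first tool is immediate from \eqref{eq:linear}.

\begin{lemma}\label{lem:arc}
Let $\xi<\xi'\le\xi+b$. Suppose there is no $k$-contact strictly between $\xi$ and $\xi'$, and some $P_k(\eta)$ or $Q_k(\eta)$ with $\xi\le\eta<\xi'$ is allowed. Then the equations $\Eq_k(\eta)$ with $\xi\le\eta<\xi'$ are solvable, for any values of $G_k(\xi)$, $G_k(\xi')$ and the coefficients of lower order.
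\end{lemma}

In particular, by (A1), the equations of order $k$ are always solvable if there is at most one $k$-contact.

Next, form the circular \emph{ladder} with vertices $(i,\xi)\in\{1,2\}\times\Z/b$. For a given $k$, label the edges $(1,\xi)\to(1,\xi+1)$, $(2,\xi)\to(2,\xi+1)$ and $(1,\xi)\to(2,\xi)$ by $P_k(\xi)$, $Q_k(\xi)$ and $G_k(\xi)$, respectively. A \emph{loop} is a simple cycle that goes once around the ladder. It uses exactly one of $P_k(\xi)$ and $Q_k(\xi)$ for each $\xi$, and it changes rails along edges $G_k(\xi)$.

\begin{lemma}\label{lem:loop}
If a set of edges contains no loop, then there is an assignment of integers to the edges that vanishes on this set, annihilates all the forms \eqref{eq:linear}, and has $\sum_\xi Q_k(\xi)=1$.
\end{lemma}
\begin{proof}
Assign $1$ to $P_k(0)$ and $Q_k(0)$, and $0$ to all other edges. On the given set of edges, this is the coboundary of a function on the vertices. Subtract that coboundary.
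\end{proof}

\begin{lemma}\label{lem:shear}
If $\Delta_1\not\subseteq\Delta_2+k\ell+a+b$, then the additive group acts on $\cY$, fixing $\lambda_1,\dots,\lambda_{k-1}$ and translating $\lambda_k$. If $\Delta_1\subseteq\Delta_2+k\ell+a+b$, then $j$-contacts exist only when $j+k\in\{2,3,4,6\}$.
\end{lemma}
\begin{proof}
In the first case, choose $e_0\in\Delta_1$ with $e_0-k\ell-a-b\notin\Delta_2$. Define $Dz^e:=z^{e+a+k\ell}$ if $e+a+k\ell\equiv e_0\pmod b$, and $Dz^e:=0$ otherwise. Then $DL_2\subseteq L_1$, and the action is
\[
(P,Q,G)\longmapsto(P+sDG,\ Q+sGD,\ G).
\]

In the second case, a $j$-contact gives $e\in\Delta_1$ with $e+j\ell\notin\Delta_2$, so $(j+k)\ell+a+b\notin\Gamma$. For $m=5,7,8$, the number $m\ell+a+b$ equals $(B-4\,|\,A-4)$, $(B-6\,|\,2A-6)$, $(2B-7\,|\,A-7)$, respectively. For $m\ge9$ it exceeds $ab$. All these numbers lie in $\Gamma$.
\end{proof}

\subsection{The higher coefficients}

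\begin{proposition}\label{prop:higher}
The value $\chi(\cY_f)$ depends only on $\lambda_1$.
\end{proposition}
\begin{proof}
We argue by descending induction on $k\ge2$, starting at the order of truncation. It suffices to show that the locus in $\cY$ with prescribed $\lambda_1,\dots,\lambda_k$ has $\chi$ independent of $\lambda_k$. By Lemma~\ref{lem:shear}, we may assume $\Delta_1\subseteq\Delta_2+k\ell+a+b$.

Suppose first that there are no contacts of order greater than $k$. Every solution up to order $k$ then extends, with affine fibers at each step. By Lemma~\ref{lem:loop}, we need only exclude a loop of forbidden edges of order $k$. For $k=2$, this follows from (A3). In general such a loop must pass through a $k$-contact by (A1), and there are none for $k\ge4$.

For $k=3$, our assumption reads $h_2(\xi)\le h_1(\xi+B-2)+2$. If $0$ is a $3$-contact, it follows that $h_1$ drops by at least $3A-4$ on $[-5,0]$, and that $h_2$ does so on $[B-3,B+2]$. Applying this to any other $3$-contact shows that all of them lie in $[-4,4]$. The loop must therefore contain $Q_3(4)$ or $P_3(-5)$. Both are allowed, a contradiction.

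The only remaining case is that $k=2$ and there is a $4$-contact, say at $0$. Then
\[
h_2(\xi+1)\le h_1(\xi)-A+1,\qquad h_2(-4)\ge h_1(0)+2A-3.
\]
Hence $h_1$ drops by at least $3A-4$ on $[-5,0]$, and $h_2$ does so on $[-4,1]$. All $4$-contacts lie in $[-4,4]$, and $Q_4(4)$ is allowed. There are no contacts of order $3$ or of order greater than $4$. By Lemma~\ref{lem:arc}, a solution up to order $3$ extends if and only if the $\Eq_4(\xi)$ with $-4\le\xi\le3$ are solvable, and then its extensions have $\chi=1$. The lower-order coefficients in these equations lie in the columns $[-6,3]\cup[B-7,B+3]$.

Now add $s$ to $P_2(6)$, $Q_2(6)$, $P_2(B+4)$ and $Q_2(B+4)$. The equations of order $2$ still hold. In order $3$, only the columns $5$, $6$, $B+4$ and $B+7$ are disturbed. We repair the first two by adding $sG_1(5)$ to $G_3(6)$, and the last two by adjusting $P_3(B+4)$ and $P_3(B+7)$. All the modified coefficients are allowed. Since $B\ge14$, they lie outside the columns listed above. This bijection therefore preserves extendability, and it adds $2s$ to $\lambda_2$. As $2\ne0$ in $\kk$, we are done.
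\end{proof}

\subsection{Contacts}
From now on, write $\lambda=\lambda_1$ and assume that $E:=E(\Pi)\ne0$. By Lemma~\ref{lem:triples} and Proposition~\ref{prop:higher}, $E=\chi(\cY\cap\{\lambda=0\})-\chi(\cY\cap\{\lambda=1\})$. Lemma~\ref{lem:shear} then gives $\Delta_1\subseteq\Delta_2+AB$, that is,
\begin{equation}\label{eq:zone}
h_2(\xi-B)\le h_1(\xi)+A,\qquad\text{or equivalently}\qquad h_2(\xi+B)\le h_1(\xi)-2A.
\end{equation}
Since $5\ell=(B-5\,|\,A-5)\in\Gamma$, the same lemma shows that there are no contacts of order greater than $3$.

Let $\cS$ be the set of solutions in order one that extend to points of $\cY$. Once order one is fixed, orders $2$ and $3$ together form a linear system, and the higher orders are always solvable. Therefore
\[
E=\chi(\cS\cap\{\lambda=0\})-\chi(\cS\cap\{\lambda=1\}).
\]
Lemma~\ref{lem:loop} now yields the following principle.
\begin{equation}\label{eq:principle}
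\parbox{0.82\textwidth}{\itshape If membership in $\cS$ depends only on a set $T$ of coefficients of order one, then there is a loop each of whose edges is forbidden or lies in $T$.}
\end{equation}

\begin{lemma}\label{lem:contacts}
\hspace*{0pt}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $\xi$ is a $2$-contact, then $h_1$ and $h_2$ drop by at least $A-1$ on $[\xi-2,\xi]$. The drops of $h_1$ on $[\xi,\xi+B-2]$ and of $h_2$ on $[\xi-B,\xi-2]$ are at most $1$.
\item If $\xi$ is a $3$-contact, then $h_1$ drops by at most $2$ on $[\xi,\xi+B-3]$, and by at least $2A-2$ on $[\xi-3,\xi]$. In particular, $P_3(\xi-3)$ is allowed.
\item Two $2$-contacts differ by at most $1$ modulo $B$. Two $3$-contacts differ by at most $2$ modulo $2B$.
\item If $\xi$ is a $3$-contact, then all $2$-contacts lie in $\xi+([-2,1]\cup[B-2,B+1])$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from \eqref{eq:allowed}, \eqref{eq:zone} and $h_1\ge h_2$. For the rest, note that an interval with a drop of at least $A-1$ cannot lie in one with a drop of at most $2$. Also, two intervals with drops of at least $2A-2$ must share a unit step modulo $2B$.
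\end{proof}

Call $\xi$ a \emph{$k$-hole} if $\xi$ and $\xi+1$ are $k$-contacts and
\[
h_1(\xi)-k(A+1)\ge h_2(\xi+1+k(B-1)).
\]
If this inequality fails, every term of $\Eq_k(\xi)$ contains a forbidden factor, so the equation is vacuous. Call $\Pi$ \emph{wide} if it has two $3$-contacts at distance $2$.

\begin{proposition}\label{prop:wide}
If $E\ne0$, then $\Pi$ is wide.
\end{proposition}
\begin{proof}
Suppose that $\Pi$ is not wide. By (A3) and Lemmas~\ref{lem:arc} and~\ref{lem:contacts}, only the equations at holes can obstruct the extension of a solution.

\smallskip\noindent\emph{Case 1: there are no $2$-holes or $3$-holes.}
By \eqref{eq:principle}, there is a loop of forbidden edges. By (A2), it uses opposite rails at $\xi$ and $\xi+B$. We may thus assume that it contains $Q_1(-1)$ and $P_1(0)$, and then it also contains $G_1(B)$. Hence
\[
h_1(0)\le h_1(B)+A\le h_2(2B-1)+2A=h_2(-1)-A\le h_2(B-1).
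\]
So $0$ and $2$ are $3$-contacts, a contradiction.

\smallskip\noindent\emph{Case 2: there is a $2$-hole, but no $3$-hole.}
Place the $2$-hole at $0$, and normalize $h_1(1)=0$. The definitions and \eqref{eq:zone} give
\[
A\ge h_2(1-B)\ge h_2(-2)\ge h_1(0)+A-1\ge h_2(-1)+1\ge A.
\]
Therefore
\begin{equation}\label{eq:two-hole}
h_1(0)=h_1(1)+1,\qquad h_2(-1)=h_2(-2)-1,\qquad h_2=A\text{ on }[1-B,-2].
\end{equation}
By Lemma~\ref{lem:contacts}(c), the only other possible $2$-hole is $B$. Reading off $\Eq_2(0)$ and $\Eq_2(B)$, we may take
\[
T=\{P_1(0),\ G_1(B),\ G_1(0),\ Q_1(B-1)\},
\]
with $P_1(B)$ and $Q_1(-1)$ added if $B$ is a $2$-hole. Consider the loop given by \eqref{eq:principle}. Since $h_1(B-1)\ge-1$ by \eqref{eq:zone}, the edges $G_1(2),\dots,G_1(B-1)$ are allowed. So the loop stays on one rail from column $1$ to column $B$.

Suppose it is rail $1$. By (A2), the loop contains $Q_1(-2)$ and $Q_1(-1)$. The former is forbidden, so $h_2(B-2)\ge0$. Either the latter is forbidden, or $B$ is a $2$-hole and $h_2(B-1)=h_2(B-2)-1$ as in \eqref{eq:two-hole}. In both cases $h_2(B-1)\ge-1$. Then $0$ and $2$ are $3$-contacts, a contradiction.

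Suppose it is rail $2$. By (A2), the loop contains $P_1(B+1)$, so $h_1(B+1)\le-2A$. If $Q_1(B)$ were forbidden, then $h_2(B)\le1-2A$, and both $G_1(1)$ and $Q_1(0)$ would be allowed. The loop could then not reach the vertex $(2,1)$. Hence the loop contains $P_1(B)$. Either this edge is forbidden, or $B$ is a $2$-hole and $h_1(B)=h_1(B+1)+1$. In both cases $h_1(B)\le1-2A$. Then $B$ and $B+2$ are $3$-contacts, a contradiction.

\smallskip\noindent\emph{Case 3: there is a $3$-hole.}
Place it at $0$, and normalize $h_1(1)=0$. The definition of a hole gives
\[
-2\le h_2(B-2)<h_2(B-3)\le0,\qquad h_1(0)\le2.
\]
Since $-1$ and $2$ are not $3$-contacts,
\begin{equation}\label{eq:narrow}
h_1(-1)\ge h_2(B-3)+3\ge2,\qquad h_2(B-1)\le-3.
\end{equation}
By Lemma~\ref{lem:contacts}(a), neither $-1$ nor $B+1$ is a $2$-contact. By part (d), all $2$-contacts then lie in $\{0,1,B-1,B\}$. So membership in $\cS$ is equivalent to the joint solvability of $\Eq_2(0)$, $\Eq_2(B-1)$ and $\Eq_3(0)$. The coefficients of order one that occur in them are
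\[
\begin{array}{ll}
\Eq_2(0):&P_1(0),\ G_1(B),\ G_1(0),\ Q_1(B-1);\\
\Eq_2(B-1):&P_1(B-1),\ G_1(-1),\ G_1(B-1),\ Q_1(-2);\\
\Eq_3(0):&P_1(0),\ G_1(-1),\ G_1(0),\ Q_1(-2).
\end{array}
\]
By \eqref{eq:principle}, one of $P_1(-1)$ and $Q_1(-1)$ is forbidden.

If $P_1(-1)$ is forbidden, then $h_1(B-1)\ge h_2(B-3)+3-A$ by \eqref{eq:narrow}. So $G_2(B-1)$ is allowed. Among our three equations it occurs only in $\Eq_2(B-1)$, which may thus be discarded. We have $h_2(2B-2)\le-2A$ by \eqref{eq:zone}. Together with (A2), this shows that $P_1(B-1)$, $G_1(B-1)$ and $Q_1(B-2)$ are allowed. None of them occurs in the remaining equations, and every loop contains one of them. This contradicts \eqref{eq:principle}.

If $Q_1(-1)$ is forbidden, then $h_2(-1)\le A-3$. So $G_2(1)$ is allowed, and $\Eq_2(0)$ may be discarded. We have $h_1(B)\ge h_2(0)-A\ge-A-1$ by \eqref{eq:zone}. Hence $Q_1(B-1)$, $G_1(B)$ and $P_1(B)$ are allowed, and they contradict \eqref{eq:principle} in the same way.
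\end{proof}

\subsection{Wide pairs}
Place the $3$-contacts at $0$ and $2$. On $[0,B-1]$, both height functions then stay within $2$ of $h_2(B-3)$. With \eqref{eq:zone}, this shows that $Q_1(\xi)$ and $P_1(\xi-B)$ are allowed for $0\le\xi<B$, while $G_1(0)$, $P_2(0)$ and $Q_2(B)$ are forbidden.

For $0\le\xi<B$, write $\xi^*:=B-1-\xi$, and define four weakly decreasing functions
\begin{align*}
p(\xi)&:=h_1(\xi),&p'(\xi)&:=h_1(\xi+B)+A,\\
r(\xi)&:=-h_2(\xi^*),&r'(\xi)&:=A-h_2(\xi^*-B).
\end{align*}
They all vanish for $\Pi^\circ$. Nestedness, \eqref{eq:zone} and wideness give
\begin{gather}
p(\xi)+r(\xi^*)\ge0,\qquad p(\xi)+r'(\xi^*)\ge0,\qquad p'(\xi)+r(\xi^*)\ge0,\label{eq:lower}\\
p(0)+r(2)\le2,\qquad p(2)+r(0)\le2.\label{eq:upper}
\end{gather}

The equations of order one determine $Q_1(\xi)$ and $P_1(\xi-B)$ for $0\le\xi<B$, and leave the other allowed coefficients of order one independent. Among the latter coefficients, put
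\[
u_\xi:=P_1(\xi),\qquad w_\xi:=Q_1(-1-\xi),\qquad c:=G_1(B)\qquad(0\le\xi<B).
\]
Then $\lambda=c+\sum u_\xi+\sum w_\xi$.

By Lemma~\ref{lem:contacts}(d), all $2$-contacts lie in $\{0,1,B,B+1\}$. Membership in $\cS$ is therefore equivalent to the joint solvability of $\Eq_2(0)$, $\Eq_2(B)$, $\Eq_3(0)$ and $\Eq_3(1)$. These read
\begin{equation}\label{eq:core}
\begin{aligned}
\alpha_0-\alpha_1+\alpha'&=cu_0,&\qquad\gamma+\varepsilon_0&=\alpha_0w_1-u_0\beta_1,\\
\beta_0-\beta_1+\beta'&=cw_0,&\gamma+\varepsilon_1&=\beta_0u_1-w_0\alpha_1.
\end{aligned}
\end{equation}
The notation, and the conditions from \eqref{eq:allowed} for being allowed, are as follows:
\[
\begin{array}{ll|ll}
u_\xi&p(\xi)>p'(\xi)&w_\xi&r(\xi)>r'(\xi)\\
\alpha_0=G_2(0)&p(0)+r'(1)\ge2&\beta_0=G_2(B+1)&r(0)+p'(1)\ge2\\
\alpha_1=G_2(1)&p(1)+r'(0)\ge2&\beta_1=G_2(B)&r(1)+p'(0)\ge2\\
\alpha'=Q_2(0)&r'(0)-r(B-1)\ge2&\beta'=P_2(B)&p'(0)-p(B-1)\ge2\\
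c&p'(0)+r'(0)\ge1&\gamma=G_3(1)&p(1)+r(1)\ge3
\end{array}
\]
The unknown $\varepsilon_0=P_3(0)-Q_3(0)$ can be nonzero exactly when $p(0)-p(B-2)\ge3$ or $r(1)-r(B-1)\ge3$. The condition for $\varepsilon_1=Q_3(1)-P_3(1)$ is obtained by exchanging $p$ and $r$. The whole problem is symmetric under
\[
(p,p',u,\alpha,\varepsilon_0)\longleftrightarrow(r,r',w,\beta,\varepsilon_1).
\]

The coefficients $u_\xi,w_\xi$ with $\xi\ge2$ occur in $\lambda$ but not in \eqref{eq:core}. Since $E\ne0$, they are forbidden:
\begin{equation}\label{eq:outer}
p(\xi)\le p'(\xi),\qquad r(\xi)\le r'(\xi)\qquad(\xi\ge2).
\end{equation}
Thus $p'(1)+r'(1)\ge p(2)+r(2)\ge p(B-3)+r(2)\ge0$.

Write $u=(u_0,u_1)$ and $w=(w_0,w_1)$. Solvability of \eqref{eq:core} is unchanged when $u$, $w$ and $c$ are scaled independently, and it is automatic for $c=0$. Call $(u,w)$ \emph{bad} if the system with $c=1$ has no solution. Let $N_{ij}$ be the value of $\chi$ on the set of bad pairs with $u_0+u_1=i$ and $w_0+w_1=j$. If $c$ is allowed, then
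\begin{equation}\label{eq:E-bad}
E=N_{11}-N_{10}-N_{01}+N_{00}.
\end{equation}
Indeed, the full space of $(u,c,w)$ contributes zero to $E$. In $(\kk^\times)^m$, the tuples with sum $0$ outnumber those with sum $1$ by $(-1)^m$. Apply this to the nonzero members of $(u_0+u_1,c,w_0+w_1)$. Moreover, scaling acts freely on $u\ne0$. So we may set $u=0$ when computing $N_{0j}$, and similarly $w=0$ for $N_{i0}$. In particular, $N_{00}=0$.

In the solutions given below, $c=1$ and all unmentioned unknowns are zero. One formal solution is
\begin{equation}\label{eq:solution}
\alpha_0=u_0+u_1,\quad\alpha_1=u_1,\quad\beta_0=w_0+w_1,\quad\beta_1=w_1,\quad\gamma=u_1w_1.
\end{equation}
If $p'(1)+r'(1)\ge1$, the table shows that \eqref{eq:solution} assigns zero to every forbidden unknown. Then nothing is bad and $E=0$. Hence $p'(1)+r'(1)=0$, and we normalize $p'(1)=r'(1)=0$. Together with the position of the contacts, this fixes $\Pi$ within its translation class.

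By \eqref{eq:lower} and \eqref{eq:outer}, the functions $p,r$ now vanish on $[2,B-2]$, and $p',r'$ vanish on $[1,B-2]$. By \eqref{eq:upper},
\[
\bp:=(p(0),p(1))\qquad\text{and}\qquad\br:=(r(0),r(1))
\]
are partitions with parts at most $2$. The other data are $p'(0),r'(0)\ge0$ and the \emph{end values}, which satisfy
\begin{equation}\label{eq:ends}
\begin{aligned}
0\ge p'(B-1)\ge p(B-1)&\ge-\min\{r(0),r'(0)\},\\
0\ge r'(B-1)\ge r(B-1)&\ge-\min\{p(0),p'(0)\}.
\end{aligned}
\end{equation}
If $r'(0)\ge2$, then $w_0=0$, and $\alpha_1=-u_0$ is a solution, so $E=0$. By symmetry, $p'(0),r'(0)\in\{0,1\}$.

\subsection{Proof of Theorem~\ref{thm:thirty}}
We evaluate $E$ on the remaining pairs.

\subsubsection{The case $p'(0)=r'(0)=0$}
The end values vanish. Since $c$ is forbidden, \eqref{eq:core} is always solvable. Thus $E=1$ if $u$ and $w$ are entirely forbidden, and $E=0$ otherwise. The only contribution is $\Pi^\circ$.

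\subsubsection{The case $p'(0)=1$, $r'(0)=0$}
The end values of $p,p'$ vanish. The unknowns $\alpha'$, $\beta'$ and $\varepsilon_1$ are zero, and so is $\varepsilon_0$ unless $\br=(2,2)$. Since $\alpha_0$ is allowed whenever $u_0$ is, $N_{10}=0$.

If $\br=(1,0)$, then $\beta_0=\beta_1=0$, so every pair with $w\ne0$ is bad. Hence $N_{01}=1$. Also $N_{11}$ is $1$ if $u_0$ or $u_1$ is allowed, and $0$ otherwise. This gives $E=-1$ for $\bp=(0,0)$ and $\bp=(1,0)$, and $E=0$ for the other $\bp$.

For all other $\br$, we have $N_{01}=0$, so $E=N_{11}$. We may assume $u_0+u_1=w_0+w_1=1$. In particular, neither $\bp$ nor $\br$ is $(0,0)$ or $(1,0)$.
\begin{itemize}[leftmargin=*]
\item Let $\br=(1,1)$, so that $\beta_0=0$ and $\beta_1=-w_0$. If $\bp=(2,2)$, then $\alpha_1=-u_0$ and $\gamma=u_0w_0$ complete a solution. Otherwise $\alpha_1=\gamma=0$, and $(u,w)$ is bad exactly when $u_0\ne0$. So $E=1$ for $\bp=(2,0)$, and $E=0$ for the other $\bp$.
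\item Let $r(0)=2$ and $p(1)\ne1$. Then \eqref{eq:solution} is a solution, so $E=0$.
\item Let $r(0)=2$ and $p(1)=1$. Then $\alpha_1=0$, and the system becomes
\[
\gamma+\varepsilon_0=u_0(w_1-\beta_1),\qquad\gamma=u_1(w_0+\beta_1).
\]
For $\br=(2,2)$, $\gamma$ is allowed, and there is a solution with $\beta_1=u_0w_1-u_1w_0$. For $\br=(2,0)$, bad means $u_1\ne0$. This gives $E=1$ for $\bp=(1,1)$ and $E=0$ for $\bp=(2,1)$. For $\br=(2,1)$, bad means $u_0u_1\ne0$. This gives $E=0$ for $\bp=(1,1)$ and $E=-1$ for $\bp=(2,1)$.
\end{itemize}

For $(\bp,\br)=((0,0),(1,0))$, all end values vanish by \eqref{eq:ends}, and the pair is $\sU'\Pi^\circ$. For each of the four other contributing $(\bp,\br)$, the end values $(r(B-1),r'(B-1))$ can be $(0,0)$, $(-1,0)$ or $(-1,-1)$. The total contribution is
\[
-\sU'\Pi^\circ-(1-\sV)(1-\sV')(\Pi_1+\Pi_2+\Pi_3).
\]
By symmetry, the case $p'(0)=0$, $r'(0)=1$ contributes
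\[
-\sU\Pi^\circ-(1-\sV)(1-\sV')(\Pi_{-1}+\Pi_{-2}+\Pi_{-3}).
\]

\subsubsection{The case $p'(0)=r'(0)=1$}
Now $\alpha_i$ is allowed if and only if $u_i$ is, and $\beta_i$ if and only if $w_i$ is. If $r(B-1)=-1$, then $\alpha'$ is allowed, and $\alpha_1=u_1$, $\beta_0=w_0$, $\alpha'=u_0+u_1$ is a solution. By symmetry, we may assume that all end values vanish, so that $\alpha'=\beta'=\varepsilon_0=\varepsilon_1=0$. We have $N_{10}=N_{01}=0$, and we again assume $u_0+u_1=w_0+w_1=1$.

If $\gamma$ is allowed, then by symmetry we may take $p(1)=2$. There is then a solution with $\beta_1=0$ and $\alpha_1=u_1w_0-u_0w_1$, the values of $\alpha_0,\beta_0,\gamma$ being read off from \eqref{eq:core}. So let $\gamma=0$. The system becomes
\begin{equation}\label{eq:last}
w_1\alpha_1-u_0\beta_1=-u_0w_1,\qquad w_0\alpha_1-u_1\beta_1=u_1w_0.
\end{equation}
Call the partitions $(2,0)$ and $(1,1)$ \emph{rigid}. If $\bp$ is one of these, then $u$ is $(1,0)$ or $(0,1)$, respectively, and $\alpha_1$ must be zero. Otherwise $\alpha_1$ is arbitrary. The same applies to $\br$, $w$ and $\beta_1$.

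If both partitions are rigid, then $E=1$ for $\bp\ne\br$ and $E=0$ for $\bp=\br$. If exactly one is rigid, then \eqref{eq:last} is solvable. If neither is, then $\bp=\br=(2,1)$, because $\gamma$ is forbidden. The bad pairs are then those with $w=(u_1,u_0)$ and $u_0u_1\ne0$. They form a line with two points removed, so $E=-1$. This case contributes
\[
(\sV+\sV'-\sV\sV')\Pi_0=\sU\sU'\Pi^\circ-(1-\sV)(1-\sV')\Pi_0.
\]

Adding all the contributions proves Theorem~\ref{thm:thirty}. \qed

\section{What survives}\label{sec:closing}

\subsection{Cyclic sieving}
In \eqref{eq:rank-n} we used a split torus. For Theorem~\ref{thm:sieving}, we replace it by a nonsplit one. Such tori are a familiar device in this setting; compare \cite{RSW04,Yos26}.

\begin{proof}[Proof of Theorem~\ref{thm:sieving}]
Identify $M^n$ with $M_r^{n/r}$. The algebra $C=\F_{q^r}^{n/r}$ acts on it, so $C^\times$ permutes the $R$-submodules of each codimension. The elements of $C$ that preserve a given submodule form a subalgebra. This subalgebra is a product of at most $n/r$ fields $\F_{q^{d_i}}$ with $d_i\mid r$. The orbit of the submodule therefore has size
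\[
\frac{(q^r-1)^{n/r}}{\prod_i(q^{d_i}-1)},
\]
which is divisible by $\Phi_r(q)$ unless the subalgebra is all of $C$. The $C$-stable submodules are the direct sums of $n/r$ submodules of $M_r$ over $R\otimes\F_{q^r}$.
\end{proof}

Suppose that over all finite extensions of the ground field, $\zeta_M$ and $\zeta_{M^n}$ are given by series $Z_1,Z_n\in\Z[q][[t]]$. The congruence then holds for infinitely many values of $q$, and hence as a congruence of polynomials. So $Z_n(\omega,t)=Z_1(1,t^r)^{n/r}$ for every primitive $r$-th root of unity $\omega$. Dividing by the same identity for the normalization gives the form stated in \cite{HJ23,CH25}.

\subsection{The master polynomial}
The pair $\Pi^\circ$ has a simple origin. The curve $x^{2B}=y^{3A}$ is a pullback of the cusp, and $I=(x^B,y^A)$ is the pullback of its maximal ideal. In $R_0$, multiplication by $x^B/y^A$ preserves $I$. In $R_1$, it sends $x^B$ to $y^{2A}+x^{B-1}y^{A-1}\notin I$. The other twenty-nine pairs cancel all but six terms of the resulting series. These six terms are symmetric about $t^{2\delta-1}$, as the reflection principle of \cite{HJ23} requires. That principle was not used in the proof, so it provides an independent check.

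Theorem~\ref{thm:main} shows that a master polynomial, if it exists for every planar germ, must depend on the analytic type. It does not decide whether $\zeta_{R^n}(t)$ has polynomial coefficients for a fixed $R$, and it is compatible with the formula of \cite{HJO26} for the curves $x^b=y^a$ themselves. It also leaves open whether the Coh zeta function, which is the limit of $\zeta_{R^n}(q^{-n}t)$ as $n\to\infty$, is a topological invariant.

\end{document}
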